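# A short proof that maximal green sequences of type A are triangulations of a polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. J. Williams attached a rank-four oriented matroid to each cluster-tilting object of type $\mathbb A$. He proved that its stackable triangulations correspond to equivalence classes of maximal green sequences. We give a short proof of this theorem. The proof also settles his two conjectures: the oriented matroid is that of a convex polytope, and all its triangulations are stackable. The vertices of the polytope are obtained by reading the addresses of the leaves of a binary tree in base $100$ and in base $10$.

## 1. Introduction

**Known results.** Williams [W22] showed that equivalence classes of maximal green sequences of the linearly oriented quiver $\mathbb A_n$ correspond to triangulations of a three-dimensional cyclic polytope. In [W25] he defined a sign function for an arbitrary basic cluster-tilting object $\mathsf T$ of type $\mathbb A_n$, and proved two theorems.

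- **Theorem A.** The sign function is the chirotope of an oriented matroid $\mathcal M_{\mathsf T}$.
- **Theorem B.** The stackable triangulations of $\mathcal M_{\mathsf T}$ are in bijection with the equivalence classes of maximal green sequences of $\mathsf T$.

He conjectured that $\mathcal M_{\mathsf T}$ is realisable, and that all its triangulations are stackable. For cyclic polytopes, stackability is due to Rambau [R]. I know of no other proof of Theorems A and B, and of no earlier proof of either conjecture.

The proof of Theorem A in [W25] develops a restriction operation on polygon triangulations, reduces to hexagons by a local criterion for chirotopes, and checks a table of 45 minors. The proof of Theorem B determines the circuits and facets of $\mathcal M_{\mathsf T}$ and uses two results on maximal green sequences from [GW]. It also needs a composition rule for morphisms, which is derived in turn in the module, derived and cluster categories.

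**What is new.** We prove both theorems and both conjectures with three short arguments.

1. We write down a polytope that realises the sign function (§3). No oriented matroid axiom needs checking.
2. One exact sequence shows that green mutations are upward flips in this polytope (§4).
3. Every triangulation of the polytope comes from upward flips, because an infinite walk in a finite tree must backtrack (§5).

The only input from representation theory is the standard polygon model, stated as (C1)–(C3) below. No result of [W22], [W25] or [GW] is used. The appendix proves the standard translation between triangulations of a polytope and of its oriented matroid.

**Credit for ideas.** Viewing flips as tetrahedra goes back to Sleator, Tarjan and Thurston [STT], and was developed for cyclic polytopes in [ER, R]. Si [Si] relates monotone flip sequences of a lifted planar point set to triangulations in space, assuming acyclicity in one direction. Our walk in §5 is akin to the observation in [J, Si] that a flip algorithm gets stuck only along a cycle. Encoding a tree by points on a line clustered at different scales is familiar from tropical geometry [SS].

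## 2. Definitions and statement

Let $n\ge1$ and $m=n+3$. Label the vertices of a convex $m$-gon in order by $[m]=\{1,\dots,m\}$, taken modulo $m$. Write $[a,b)=\{a,a+1,\dots,b-1\}$ for a cyclic interval. A *cyclic quadruple* $(a,b,c,d)$ consists of four distinct vertices in this cyclic order, so that the diagonals $ac$ and $bd$ cross.

**The cluster category.** Let $\mathscr C_n$ be the cluster category of type $\mathbb A_n$, with suspension $\Sigma$. We use its standard description ([BMRRT, CCS]; see also [HJR, §2] and [ZZ, §4]).

- **(C1)** The indecomposable objects are the diagonals of the $m$-gon, and $\Sigma\{x,y\}=\{x-1,y-1\}$. Sides of the polygon stand for the zero object.
- **(C2)** For diagonals $e$ and $f$, the space $\operatorname{Hom}(e,\Sigma f)$ is one-dimensional if $e$ and $f$ cross, and is zero otherwise.
- **(C3)** For each cyclic quadruple $(a,b,c,d)$ there is a distinguished triangle
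$$ac\longrightarrow ad\oplus bc\longrightarrow bd\xrightarrow{\ \delta\ }\Sigma(ac),\qquad \delta\neq0 .$$

Basic cluster-tilting objects are thus triangulations of the polygon. A *mutation* is a flip, which replaces the diagonal $ac$ of a quadrilateral by $bd$. Its *exchange pair* is $(ac,bd)$.

Fix a basic cluster-tilting object $\mathsf T$, and let $T$ be the triangulation corresponding to $\Sigma\mathsf T$. Then $\mathsf T$ corresponds to the rotated triangulation $T+1$. The remaining definitions are those of [W25].

**Maximal green sequences.** A mutation with exchange pair $(ac,bd)$ is *green* if some nonzero morphism $bd\to\Sigma(ac)$ factors through $\Sigma\mathsf T$. A *maximal green sequence* is a sequence of green mutations from $\mathsf T$ to $\Sigma\mathsf T$. Two such sequences are *equivalent* if they have the same set of exchange pairs.

**The sign function.** For a cyclic quadruple $(a,b,c,d)$, write
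$$ac\lhd bd\quad\text{if $T$ has a diagonal $xy$ with } x\in[b,c),\ y\in[d,a).$$
Applying this to $(b,c,d,a)$ gives
$$bd\lhd ac\quad\text{if $T$ has a diagonal $uv$ with } u\in[a,b),\ v\in[c,d).$$
The two relations cannot both hold, since $xy$ and $uv$ would cross. We shall see that one of them always holds. Put $\chi_T(a,b,c,d)=+1$ in the first case and $-1$ in the second, and extend $\chi_T$ to an alternating function on $[m]^4$.

**Triangulations.** Consider an acyclic oriented matroid of rank four on $[m]$ in which every 4-subset is a basis. Following Santos [Sa], a *triangulation* of it is a nonempty set $\Delta$ of 4-subsets with two properties.

- **(T1)** Each 3-subset of a member of $\Delta$ lies in a facet or in a second member of $\Delta$.
- **(T2)** There are no $\sigma,\tau\in\Delta$, signed circuit $(C^+,C^-)$ and $v\in C^+$ with $C^+\subseteq\sigma$ and $(C^+\cup C^-)\setminus\{v\}\subseteq\tau$.

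If $ac\lhd bd$, the *lower triangles* of $\{a,b,c,d\}$ are $abc$ and $acd$, and its *upper triangles* are $abd$ and $bcd$. A triangulation is *stackable* if the relation "an upper triangle of $\sigma$ is a lower triangle of $\tau$" has no directed cycle.

For points $p_1,\dots,p_m$ affinely spanning $\mathbb R^3$, the signs of the $4\times4$ determinants of the vectors $(1,p_i)$ form the chirotope of an acyclic oriented matroid. Its facets are those of the convex hull, and its signed circuits are the sign patterns of the minimal affine dependences [BLSWZ].

> **Theorem.** There is a convex polytope $P\subset\mathbb R^3$, with explicit rational vertices $p_1,\dots,p_m$, such that the following hold.
>
> 1. $\chi_T$ is the chirotope of $p_1,\dots,p_m$, so it defines a realisable oriented matroid $\mathcal M_{\mathsf T}$. The triangulations of $\mathcal M_{\mathsf T}$ are the triangulations of $P$ without new vertices.
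> 2. Replacing each exchange pair $(ac,bd)$ by the tetrahedron $\{a,b,c,d\}$ gives a bijection from equivalence classes of maximal green sequences of $\mathsf T$ to triangulations of $\mathcal M_{\mathsf T}$.
> 3. Every triangulation of $\mathcal M_{\mathsf T}$ is stackable.

## 3. The polytope

We first turn $T$ into a binary tree in the usual way. For integers $x<y$, write $(x,y]=\{x+1,\dots,y\}$. The root is $[m]$, with left child $\{1\}$ and right child $(1,m]$. A node $(x,z]$ with $z-x\ge2$ has left child $(x,y]$ and right child $(y,z]$, where $xyz$ is the triangle of $T$ with $x<y<z$.

The leaves are $\{1\},\dots,\{m\}$, from left to right. Every node other than the leaves, $[m]$ and $(1,m]$ has the form $(x,y]$ for a diagonal $xy$ of $T$.

Let $w_i$ be the word recording the path from the root to the leaf $i$, with $0$ for left and $1$ for right. Define
$$t_i=0.w_i\ \text{ read in base }100,\qquad h_i=0.w_i\ \text{ read in base }10,\qquad p_i=(t_i,\ t_i^2,\ h_i).$$
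For example, the hexagon triangulation $\{24,46,26\}$ gives the words $0,\ 10,\ 1100,\ 1101,\ 1110,\ 1111$.

Suppose that $i<j$ and that $w_i,w_j$ first differ in position $k$. There $w_i$ has a $0$ and $w_j$ has a $1$. In base $B$ we therefore have $0.w_j-0.w_i=B^{-k}(1+\theta)$ with $|\theta|<1/(B-1)$. Hence $t_i<t_j$, and the slope $s_{ij}=(h_j-h_i)/(t_j-t_i)$ satisfies
$$\tfrac12\cdot10^k<s_{ij}<2\cdot10^k. \tag{1}$$

The points $(t_i,t_i^2)$ are, in order, the vertices of a convex polygon $Q$, which we take as our $m$-gon. So the $p_i$ are the vertices of a polytope $P$ lying over $Q$. We regard the third coordinate as height, and lift each diagonal $ij$ to the segment $p_ip_j$.

**Proposition 1.** *No four of the $p_i$ are coplanar, and $\chi_T$ is their chirotope. For crossing diagonals, $ac\lhd bd$ if and only if $ac$ passes below $bd$.*

*Proof.* Let $a<b<c<d$, and put
$$D=s_{ab}+s_{cd}-s_{bc}-s_{ad}.$$
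Consider three numbers: $D$; the determinant of $(1,p_a),(1,p_b),(1,p_c),(1,p_d)$; and the height of $bd$ minus the height of $ac$ over their crossing point.

These numbers have the same sign. Indeed, none of them changes if we subtract from the heights $h_i$ a polynomial of degree at most two in $t_i$. (For $D$, note that the heights $t_i^2$ have slopes $t_i+t_j$.) So to compare signs we may assume $h_a=h_b=h_c=0$, and then all three are positive multiples of $h_d$.

Return to the original heights. Take an inclusion-minimal node $I$ of the tree containing at least two of $a,b,c,d$. It contains exactly two, since otherwise one of its children would contain two. Hence $I=(x,y]$ for a diagonal $xy$ of $T$.

Let $r$ be the distance of $I$ from the root. By (1), a pair inside $I$ has slope greater than $5\cdot10^r$, a pair with exactly one member in $I$ has slope less than $2\cdot10^r$, and all slopes are positive. Since $I$ is an interval, there are two cases.

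- If $I$ contains $\{a,b\}$ or $\{c,d\}$, then $D>0$, and the diagonal $xy$ shows that $ac\lhd bd$.
- If $I$ contains $\{b,c\}$, then $D<0$, and the diagonal $xy$ shows that $bd\lhd ac$.

So exactly one of the two relations holds, and $\chi_T(a,b,c,d)=\operatorname{sign}D\ne0$. ∎

In particular, the lower and upper triangles defined in §2 are the lower and upper faces of the corresponding tetrahedron in $\mathbb R^3$.

**Corollary 2.** *The upper facets of $P$ are the lifted triangles of $T$, and the lower facets are those of $T+1$.*

*Proof.* All facets of $P$ are non-vertical triangles. So the upper and lower boundaries of $P$ each project to a triangulation of $Q$.

Let $(a,b,c,d)$ be a cyclic quadruple. If $bd\in T$, then $ac\lhd bd$, by taking $x=b$ and $y=d$. So $ac$ is not on the upper boundary. Thus no diagonal of the upper triangulation crosses a diagonal of $T$, and the two triangulations are equal.

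If $ac\in T+1$, then $ac\lhd bd$, by taking $x=c-1$ and $y=a-1$. So $bd$ is not on the lower boundary, and the lower triangulation is $T+1$ for the same reason. ∎

## 4. Green mutations are upward flips

**Proposition 3.** *A mutation with exchange pair $(ac,bd)$ is green if and only if $ac\lhd bd$.*

*Proof.* Both directions follow from one observation, valid for any cyclic quadruple $(a,b,c,d)$ and its morphism $\delta$ from (C3).

> $(*)$ If $\Sigma W=uv$ with $u\in[a,b)$ and $v\in[c,d)$, then $\delta g\ne0$ for some $g\colon W\to bd$.

Indeed, $uv$ crosses $bd$ but crosses neither $ad$ nor $bc$. Consider the exact sequence
$$\operatorname{Hom}(W,ad\oplus bc)\longrightarrow\operatorname{Hom}(W,bd)\xrightarrow{\ \delta\circ-\ }\operatorname{Hom}(W,\Sigma(ac)).$$
By (C2), its first term is zero and its second is not. This proves $(*)$.

Suppose that $ac\lhd bd$, so that $T$ has a diagonal $xy$ with $x\in[b,c)$ and $y\in[d,a)$. Then $b-1\in[a,x)$ and $d-1\in[c,y)$. So $(*)$ applies to the quadruple $(a,x,c,y)$ with $W=bd$, and gives a nonzero composite $bd\to xy\to\Sigma(ac)$. As $xy$ is a summand of $\Sigma\mathsf T$, the mutation is green.

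Otherwise $bd\lhd ac$, so $T$ has a diagonal $uv$ with $u\in[a,b)$ and $v\in[c,d)$. Then $W=\Sigma^{-1}(uv)$ is a summand of $\mathsf T$, and $(*)$ gives $g\colon W\to bd$ with $\delta g\neq0$. Since $\operatorname{Hom}(\mathsf T,\Sigma\mathsf T)=0$, the morphism $\delta$ cannot factor through $\Sigma\mathsf T$, or through a sum of copies of it. As $\delta$ spans $\operatorname{Hom}(bd,\Sigma(ac))$, the mutation is not green. ∎

Call a flip *upward* if the new diagonal passes above the old one. A *sweep* is a sequence of upward flips from $T+1$ to $T$, that is, from the bottom of $P$ to its top. By Propositions 1 and 3, **the maximal green sequences are exactly the sweeps**.

## 5. Triangulations come from sweeps

We identify a subset of $[m]$ of size at most four with the simplex spanned by the corresponding points $p_i$. The following translation is standard (see [Sa, DRS]). It uses only that no four of the points are coplanar, and it is proved in the appendix.

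**Lemma 4.** *For a set $\Delta$ of tetrahedra, the following are equivalent.*

- (a) *$\Delta$ is a triangulation of the oriented matroid of $p_1,\dots,p_m$.*
- (b) *The tetrahedra cover $P$ and have disjoint interiors.*
- (c) *The tetrahedra cover $P$ and any two meet in a common, possibly empty, face. That is, $\Delta$ is a triangulation of $P$.*

**Proposition 5.** *The tetrahedra of the flips in a sweep form a stackable triangulation of $P$. Every triangulation of $P$ without new vertices arises in this way.*

*Proof.* The lifted triangles of a triangulation $S$ of $Q$ form the graph of a function $f_S\colon Q\to\mathbb R$. An upward flip raises this function. The region strictly between the old and new graphs is the interior of the tetrahedron of the flip.

A sweep with tetrahedra $\sigma_1,\dots,\sigma_l$ therefore gives functions $f_0\le f_1\le\dots\le f_l$, running from the bottom of $P$ to its top. So the $\sigma_i$ have disjoint interiors and cover $P$. By Lemma 4 they form a triangulation. If an upper triangle of $\sigma_i$ is a lower triangle of $\sigma_j$, then $f_{i-1}<f_i=f_{j-1}$ over its interior, so $i<j$. Hence the triangulation is stackable.

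Conversely, let $\Delta$ be a triangulation of $P$. Call a triangulation $S$ of $Q$ a *section* if its lifted triangles are faces of tetrahedra of $\Delta$. The bottom $T+1$ is a section.

*Claim: every section $S\ne T$ has an upward flip whose tetrahedron lies in $\Delta$.*

Let $F$ be a triangle of $S$ that is not a triangle of $T$. It is not an upper facet of $P$, so it is a lower triangle of a unique tetrahedron $\sigma_F\in\Delta$. The lower diagonal $e_F$ of $\sigma_F$ is an edge of $F$ and a diagonal of $Q$. Let $F'$ be the triangle of $S$ on the other side of $e_F$. Observe that
$$\text{the points just above the midpoint of $e_F$ lie in the interior of $\sigma_F$.}\tag{2}$$
In particular $e_F$ is not on the top of $P$, so $F'$ is not a triangle of $T$ either.

We can therefore iterate $F\mapsto F'$ forever. This is a walk in the dual graph of $S$, which is a finite tree, so the walk must backtrack: $F''=F$ for some $F$. Then $e_F=e_{F'}$, and (2) gives $\sigma_F=\sigma_{F'}$. Thus $F$ and $F'$ are the two lower triangles of one tetrahedron of $\Delta$. Flipping $e_F$ proves the claim.

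The flip in the claim produces another section, and sections cannot repeat because $f_S$ increases. So, starting from $T+1$, we reach $T$. The tetrahedra of this sweep belong to $\Delta$ and cover $P$, so they are all of $\Delta$. ∎

**Proof of the Theorem.** Part 1 is Proposition 1 together with Lemma 4. Maximal green sequences are sweeps, so by Proposition 5 their sets of tetrahedra are exactly the triangulations of $\mathcal M_{\mathsf T}$, and all of these are stackable. Finally, the tetrahedron of a green mutation determines its exchange pair, namely (lower diagonal, upper diagonal). So two maximal green sequences give the same triangulation if and only if they are equivalent. ∎

## Appendix. Proof of Lemma 4

**(b) ⇒ (c).** Two distinct members $\sigma,\tau$ of $\Delta$ are weakly separated by a plane $H$. At most three of the $p_i$ lie in $H$, and they span a simplex. Both $\sigma\cap H$ and $\tau\cap H$ are faces of that simplex. So $\sigma\cap\tau$ is the convex hull of the common vertices of $\sigma$ and $\tau$.

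**(c) ⇒ (a).** Let $F$ be a triangle of $\sigma\in\Delta$ that is not a facet of $P$. Its barycentre is interior to $P$, so it lies in a second tetrahedron, which must then have $F$ as a face. This gives (T1).

Suppose that a signed circuit has $C^+\subseteq\sigma$ and $C^-\subseteq\tau$. The relative interiors of the simplices $C^+$ and $C^-$ meet. So the common face $\sigma\cap\tau$ has all five points of the circuit as vertices, which is impossible. This gives (T2).

**(a) ⇒ (b).** Let $\sigma,\tau\in\Delta$, and let $v$ be a vertex of $\sigma$ but not of $\tau$. Write $\lambda_u$ for the barycentric coordinate of $\tau$ belonging to its vertex $u$. The circuit on $\tau\cup\{v\}$ has $C^+=\{v\}\cup\{u:\lambda_u(v)<0\}$. So (T2) gives
$$\lambda_u(v)<0\quad\text{for some vertex $u$ of $\tau$ that is not a vertex of $\sigma$.}\tag{3}$$

In particular, two members of $\Delta$ that share a triangle lie on opposite sides of it. By (T1), each triangle of $\Delta$ that is not a facet of $P$ is then a face of exactly one tetrahedron on each side. Hence the number of tetrahedra containing a generic point of $P$ does not change when the point crosses a triangle, and so this number is constant.

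To see that it equals $1$, take $\sigma\in\Delta$ with vertices $v_1,\dots,v_4$. Let $z$ be their weighted average with weights proportional to $1,\varepsilon,\varepsilon^2,\varepsilon^3$. For any other $\tau\in\Delta$, let $v_k$ be the first of these vertices that is not a vertex of $\tau$, and choose $u$ by (3) with $v=v_k$. Then $\lambda_u$ vanishes at $v_1,\dots,v_{k-1}$ and is negative at $v_k$. So $\lambda_u(z)<0$ for small $\varepsilon>0$. Thus $z$, and every point close enough to it, lies in $\sigma$ alone. ∎
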